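\documentclass[runningheads,a4paper]{llncs}
\usepackage{amssymb,amsmath}

\providecommand{\keywords}[1]{\par\addvspace\baselineskip
\noindent\keywordname\enspace\ignorespaces#1}
\def\gadget#1{\smallskip\noindent{\bf #1 gadget:}}
\def\E{\textsc{E}}
\def\NP{\textsc{NP}}
\def\PSPACE{\textsc{Pspace}}
\def\EXPTIME{\textsc{Exptime}}
\def\Guard{\textsc{Guard}}
\def\calW{\mathcal{W}}

\begin{document}
\mainmatter

\title{A min-max theorem for the guarding game}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In the guarding game a team of cops, confined to a protected region of a graph,
has to keep a robber out of that region forever. The game is \E-complete in general.
We solve it for an arbitrary robber-region when the protected region is a forest.
The number of cops needed equals the largest number of walks of the robber
no two of which can be answered by the same cop, and on undirected graphs
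it can be computed in time $O(n(n+m))$.
The method extends the Aigner--Fromme lemma from one cop on a shortest path
to any number of cops on any subtree. It rests on a theorem about trees:
the pairs of points on which one tree metric is smaller than another form a perfect graph.
We also answer two questions of \v S\'amal and Valla on directed graphs.
The game is in \PSPACE\ if all strong components have at most two vertices.
With three vertices it is \E-complete, even if all in- and out-degrees are at most three.
\keywords{pursuit game, cops and robber game, graph guarding game, min-max theorem,
perfect graph, tree metric, computational complexity}
\end{abstract}

\section{Introduction and motivation}

The \emph{guarding game} $(G,V_C,c)$ of Fomin et al.~\cite{HGG} takes place on a finite
directed graph $G$. We regard an undirected edge as a pair of opposite arcs.
The vertex set is divided into the \emph{cop-region} $V_C$ and the \emph{robber-region} $V_R$.
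First Robber chooses a vertex of $V_R$, and then $c$ cops choose vertices of $V_C$,
not necessarily distinct. After that the two sides alternate, starting with Robber.
In a turn, each pawn of the side to move may follow one arc or stay where it is.
The cops may not leave $V_C$, and all positions are visible.
Robber wins if he moves to a vertex of $V_C$ that holds no cop, and the cops win
if this never happens. The \emph{guard number} $g(G,V_C)$ is the least $c$ for which
the cops win, and \Guard\ is the problem of deciding who wins a given game.

We call an arc from $V_R$ to $V_C$ a \emph{door}. The cops win exactly if, after their
placement and after each of their turns, they occupy the head of every door that leaves
Robber's vertex. Whenever Robber stays, the cops can stay too, so we assume that he
always moves when he can.

The game is a relative of Cops and Robber, in which the cops may use the whole graph
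and try to land on Robber's vertex. The basic tool for that game is a lemma of
Aigner and Fromme~\cite{AF}: after finitely many rounds one cop can \emph{guard}
a shortest path, that is, catch Robber as soon as he steps on it.
The lemma underlies the bounds for planar graphs~\cite{AF}, for excluded minors~\cite{And}
and for treewidth~\cite{JKT}, and it is one step of Erde's recent proof of
the weak Meyniel conjecture~\cite{Erde}.
Gonz\'alez Hermosillo de la Maza and Mohar~\cite{GM} characterised the isometric
subgraphs that one cop can guard. In a subgraph that is not isometric
Robber has shortcuts, and several cops may have to cooperate.
Bose et al.~\cite{Bose} give a patrolling strategy for one such situation,
but we know of no exact result for it.

Most results on the guarding game itself are negative.
\Guard\ is \NP-complete when the robber-region is a tree, and \PSPACE-complete when it
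is a directed acyclic graph~\cite{HGG}. It is \PSPACE-hard on undirected graphs~\cite{TSP},
and so is the variant in which the cops are placed first~\cite{FGL}.
\v S\'amal and Valla~\cite{SV} proved that on directed graphs it is complete for
$\E=\mathrm{DTIME}(2^{O(n)})$; for Cops and Robber see Kinnersley~\cite{Kinn}.
Polynomial algorithms are known when the robber-region is a path~\cite{HGG}
or a cycle~\cite{Naga}.

\smallskip

In this paper we leave the robber-region unrestricted and look at the cop-region instead.
Let $W$ and $W'$ be walks with the same initial vertex whose longest common initial
segment has length $p$. We put
\[
\delta(W,W')=|W|+|W'|-2p .
\]
This is the total number of moves in which the cops can react differently to the two walks.

\begin{definition}\label{d:threat}
Suppose that $G[V_C]$ is undirected, and let $d_C$ be its distance function, with
$d_C=\infty$ between different components. A \emph{threat of order $k$} consists of
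walks $W_1,\dots,W_k$ in $G[V_R]$ with a common initial vertex and of vertices
$w_1,\dots,w_k\in V_C$, such that a door leads from the end of $W_i$ to $w_i$, and
\[
\delta(W_i,W_j)<d_C(w_i,w_j)\qquad\text{for all } i\ne j.
\]
\end{definition}

No cop can be on time for two walks of a threat. Our main result is that on a forest
there is no other obstruction.

\begin{theorem}\label{t:main}
If $G[V_C]$ is an undirected forest, then $g(G,V_C)$ equals the maximum order of a threat.
The robber-region may be an arbitrary directed graph.
\end{theorem}

On undirected graphs the maximum can be read off a game with exchanged roles, in which
a single pawn in the robber-region shadows a pawn in the forest. This gives an algorithm.

\begin{theorem}\label{t:algo}
Let $G$ be an undirected graph with $n$ vertices and $m$ edges. If $G[V_C]$ is a forest,
then $g(G,V_C)$ can be computed in time $O(n(n+m))$.
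\end{theorem}

Both theorems come from the following statement, which mentions no game.

\begin{theorem}\label{t:perfect}
Let $X$ and $Y$ be finite trees with positive edge lengths. Let $x_1,\dots,x_n$ be vertices
of $X$ and $y_1,\dots,y_n$ vertices of $Y$, with repetitions allowed.
Then the graph $\Gamma$ on $\{1,\dots,n\}$ in which $i$ and $j$ are adjacent if and only if
\[
d_X(x_i,x_j)<d_Y(y_i,y_j)
\]
is perfect.
\end{theorem}

In particular, $\Gamma$ has a clique or an independent set of size at least $\sqrt n$.
For two paths this is the Erd\H os--Szekeres theorem on monotone subsequences~\cite{ES}.
Theorem~\ref{t:perfect} extends it to any two tree metrics, whatever the shapes of the trees.

For Cops and Robber we obtain a version of the Aigner--Fromme lemma for several cops.

\begin{corollary}\label{c:cr}
Let $G$ be a connected undirected graph, $T$ a subtree of $G$, and $S\subseteq V(T)$.
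Suppose that there are no $k+1$ walks $W_i$ in $G$ with a common initial vertex and with
ends $w_i\in S$ such that $\delta(W_i,W_j)<d_T(w_i,w_j)$ for all $i\neq j$.
Then $k$ cops can guard $S$ after finitely many rounds.
\end{corollary}

If $T$ is isometric, for example a shortest path, the hypothesis holds with $k=1$.
As another example, we remove the dependence on the radius from the patrolling lemma of
Bose et al.~\cite{Bose}, who prove the following statement with $2sK$ cops.
Here $B(v,s)$ is the ball with centre $v$ and radius $s$.

\begin{corollary}\label{c:patrol}
Let $G$ be a connected undirected graph, $U\subseteq V(G)$ and $s\ge1$.
If $|B(u,s-1)\cap U|\le K$ for all vertices $u$, then for every vertex $v$
the set $B(v,s)\cap U$ can be guarded by $2K$ cops.
\end{corollary}

We then ask how little is needed to make the game hard.
\v S\'amal and Valla~\cite{SV} left open the following two questions.

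\begin{question}\label{q:sv}
Is there a bound on the size of the strong components at which \Guard\ passes from
\PSPACE\ to being \E-complete? What is its complexity when the degrees are bounded?
\end{question}

The threshold lies between two and three, and bounded degree does not help.

\begin{theorem}\label{t:threshold}
\begin{enumerate}
\item \Guard\ is in \PSPACE\ for instances in which every strong component of $G[V_R]$
has at most two vertices.
\item \Guard\ is \EXPTIME-complete, and hence \E-complete, under polynomial-time
reductions, even if every strong component of $G$ has at most three vertices
and all in-degrees and out-degrees are at most three.
\end{enumerate}
\end{theorem}

One motivation for Corollary~\ref{c:cr} was the question whether the cop number is sublinear
in the treewidth~\cite{Bose}. We do not settle that question, and we return to it at the end.

\section{The min-max theorem}

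We regard the pairs (walk of Robber, door at its end) as vertices of a graph, two of them
being adjacent when no cop can answer both. Threats are the cliques of this graph, and
strategies of the cops will turn out to be its colourings. So we begin with perfection.

\subsection{Comparing two trees}

A graph is \emph{weakly chordal} if neither it nor its complement has an induced cycle
of length at least five. We use the following known result.

\begin{theorem}[Hayward \cite{Hay}]\label{t:hayward}
Every weakly chordal graph is perfect.
\end{theorem}

In this subsection a tree is a compact metric space whose edges are real intervals.
We take the data of Theorem~\ref{t:perfect} with $n\ge2$ and first normalise them.
Attach a new pendant edge of length $2\varepsilon$ at each $x_i$ and one of length
$\varepsilon$ at each $y_i$, and move $x_i$ and $y_i$ to the new leaves.
Every difference $d_X(x_i,x_j)-d_Y(y_i,y_j)$ with $i\ne j$ grows by $2\varepsilon$.
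For small $\varepsilon>0$ the graph $\Gamma$ is therefore unchanged, and
\begin{equation}\label{e:noties}
d_X(x_i,x_j)\ne d_Y(y_i,y_j)\qquad\text{for all } i\ne j.
\end{equation}
After pruning the trees, we may also assume that $x_1,\dots,x_n$ are exactly the leaves
of $X$ and that $y_1,\dots,y_n$ are exactly the leaves of $Y$.
By~\eqref{e:noties}, exchanging the trees now replaces $\Gamma$ by its complement.

For points $x\in X$ and $y\in Y$ let
\[
\varphi_i(x,y)=d_Y(y,y_i)-d_X(x,x_i).
\]

\begin{lemma}\label{l:balance}
There are points $x\in X$ and $y\in Y$ with the following properties.
\begin{enumerate}
\item If $\max_i\varphi_i(x,y)>0$, then two indices attaining the maximum have their
leaves $y_i$ in different components of $Y-y$.
\item If $\min_i\varphi_i(x,y)<0$, then two indices attaining the minimum have their
leaves $x_i$ in different components of $X-x$.
\end{enumerate}
\end{lemma}

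\begin{proof}
Fix $x$. Along every path of $Y$, the function $y\mapsto\max_i\varphi_i(x,y)$ is convex
and piecewise linear with slopes $\pm1$. Hence it attains its minimum at a unique
point $\beta(x)$. By uniqueness and compactness, $\beta\colon X\to Y$ is continuous.
In the same way, $x\mapsto\max_i(-\varphi_i(x,y))$ has a unique minimiser $\gamma(y)$,
which depends continuously on $y$.

A finite tree is a retract of a disc, so by Brouwer's theorem $\gamma\circ\beta$ has
a fixed point $x$. Put $y=\beta(x)$, so that $x=\gamma(y)$.

Suppose that the maximum is positive. Then $y_i\ne y$ for every index $i$ attaining it.
If all these leaves were in one component of $Y-y$, a small step from $y$ into that
component would decrease the maximum, contrary to $y=\beta(x)$.
The second property is symmetric.
\qed\end{proof}

Call a vertex set a \emph{join} if it splits into two nonempty parts with all edges between
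them. The third outcome of the next lemma is a skew partition in the sense of
Chv\'atal~\cite{Chv}.

\begin{lemma}\label{l:skew}
Either $V(\Gamma)$ is a join, or $\Gamma$ is disconnected, or $V(\Gamma)$ can be partitioned
into a join and a set that induces a disconnected subgraph.
\end{lemma}

\begin{proof}
Take $x,y$ from Lemma~\ref{l:balance} and write $\varphi_i=\varphi_i(x,y)$.
If $\varphi_i,\varphi_j\ge0$ and $y_i,y_j$ lie in different components of $Y-y$, then
\[
d_Y(y_i,y_j)=d_Y(y,y_i)+d_Y(y,y_j)\ge d_X(x,x_i)+d_X(x,x_j)\ge d_X(x_i,x_j),
\]
so $i$ and $j$ are adjacent by~\eqref{e:noties}. Symmetrically, if $\varphi_i,\varphi_j\le0$
and $x_i,x_j$ lie in different components of $X-x$, then $i$ and $j$ are not adjacent.

If some $\varphi_i$ is positive, then $y$ is not a leaf by Lemma~\ref{l:balance}, and
the components of $Y-y$ show that $\{i\mid\varphi_i\ge0\}$ is a join.
If some $\varphi_i$ is negative, then in the same way both $\{i\mid\varphi_i<0\}$ and
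$\{i\mid\varphi_i\le0\}$ induce disconnected subgraphs.
This gives one of the three outcomes, unless all $\varphi_i$ are zero.

In that last case $y$ is not a leaf either. Indeed, $y=y_i$ and $\varphi_i=0$ would
give $x=x_i$, and then $\varphi_j=0$ would contradict~\eqref{e:noties}.
So $Y-y$ has at least two components, each containing a leaf, and $V(\Gamma)$ is a join.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{t:perfect}]
The graphs that arise in the theorem are closed under taking induced subgraphs and, as we saw,
under complementation. By Theorem~\ref{t:hayward} it suffices to show that none of them
is a cycle of length at least five. Such a cycle is connected. A join in it induces a path on
two or three vertices, and the remaining vertices induce a nonempty path.
So none of the outcomes of Lemma~\ref{l:skew} is possible.
\qed\end{proof}

\subsection{From colourings to strategies}

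From now on all edges have length one unless stated otherwise. A map between vertex sets of graphs
is \emph{nonexpansive} if it increases no distance. The next lemma is the classical
Helly-type extension property of trees, and we include its short proof.

\begin{lemma}\label{l:extend}
Let $X$ and $Y$ be finite trees and $A\subseteq V(X)$. Every map $f\colon A\to V(Y)$ with
$d_Y(f(a),f(b))\le d_X(a,b)$ for all $a,b\in A$ extends to a nonexpansive map $V(X)\to V(Y)$.
\end{lemma}

\begin{proof}
It is enough to extend $f$ to one more vertex $v$. For $a\in A$ consider the ball in $Y$
with centre $f(a)$ and radius $d_X(v,a)$. Any two of these balls share a vertex, by
the triangle inequality in $X$. They are subtrees of a tree, so they have a common vertex,
which we take as $f(v)$.
\qed\end{proof}

Let $D$ be a finite directed graph and $r$ one of its vertices. The walks in $D$ that start at $r$
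form a tree $\calW$, in which each walk is joined to its extensions by one arc.
The distance in $\calW$ is $\delta$. Let $F$ be a finite nonempty undirected forest, and let
a set $Q(u)\subseteq V(F)$ be given for every vertex $u$ of $D$.
A \emph{request} is a pair $(W,w)$ such that $W\in\calW$ and $w\in Q(u)$, where $u$ is the end of $W$.
Two requests $(W,w)$ and $(W',w')$ \emph{conflict} if $\delta(W,W')<d_F(w,w')$.

\begin{lemma}\label{l:shadows}
If no $k+1$ requests conflict pairwise, then there are nonexpansive maps
$f_1,\dots,f_k\colon\calW\to V(F)$ such that every request $(W,w)$ satisfies
$f_i(W)=w$ for some $i$.
\end{lemma}

\begin{proof}
Let $\calW_h$ be the finite tree of the walks of length at most $h$. Turn $F$ into a tree $Y$ by
connecting its components with edges of length $2h+1$. As $\delta\le2h$ on $\calW_h$,
the conflict graph of the requests with $W\in\calW_h$ is the graph of Theorem~\ref{t:perfect}
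for the trees $\calW_h$ and $Y$. It is perfect and has no clique of size $k+1$,
so it has a proper colouring with $k$ colours.

Any two requests $(W,w)$ and $(W',w')$ of one colour satisfy $d_F(w,w')\le\delta(W,W')$.
Hence on each colour class, $W\mapsto w$ is a well-defined nonexpansive map into a single
component of $F$. By Lemma~\ref{l:extend} it extends to $\calW_h$. For an unused colour we take
a constant map.

So for each $h$ there is a $k$-tuple of maps with the required property on $\calW_h$.
There are only finitely many such tuples, and the restriction of one to $\calW_{h-1}$ is again
such a tuple. K\H onig's lemma gives the maps on all of $\calW$.
\qed\end{proof}

\subsection{Proof of the main theorem and its corollaries}

\begin{proof}[of Theorem~\ref{t:main}]
Consider a threat of order $k$, and suppose that fewer than $k$ cops have a winning strategy.
Let Robber start at the common initial vertex and follow $W_i$. When the cops have replied to his last
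move, one of them stands on $w_i$. The same cop does so for two different indices $i$ and $j$.
His two trajectories agree as long as Robber's walks agree. Together they therefore contain
a walk from $w_i$ to $w_j$ in $G[V_C]$ of length at most $\delta(W_i,W_j)$, a contradiction.

Conversely, suppose that there is no threat of order $k+1$, and let Robber start at $r$.
Apply Lemma~\ref{l:shadows} with $D=G[V_R]$ and $F=G[V_C]$, where $Q(u)$ is the set
of heads of the doors leaving $u$. When Robber has traversed the walk $W$, let the $i$-th cop
go to $f_i(W)$. These moves are legal because $f_i$ is nonexpansive, and they occupy
every door that Robber can use next.
\qed\end{proof}

\begin{proof}[of Corollary~\ref{c:cr}]
The cops first walk to $T$. Let $r$ be Robber's position when they have all arrived.
Apply Lemma~\ref{l:shadows} with $D=G$ and $F=T$, where $Q(u)=\{u\}$ for $u\in S$ and
$Q(u)=\emptyset$ otherwise. As Robber's walk $W$ grows, $f_i(W)$ moves in $T$ by at most one edge
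per round. The $i$-th cop keeps stepping towards it in $T$. Since $T$ is a finite tree, he
reaches it after finitely many rounds, and from then on he follows it.
If Robber now steps on $w\in S$, some cop replies by moving to $w$.
\qed\end{proof}

\begin{proof}[of Corollary~\ref{c:patrol}]
Let $T$ be a breadth-first search tree of $B(v,s)$ rooted at $v$, and let $S=B(v,s)\cap U$.
Consider walks $W_i$ with a common initial vertex and ends $w_i\in S$ such that
$\delta(W_i,W_j)<d_T(w_i,w_j)$ for $i\neq j$. The $w_i$ are distinct, and the $W_i$ span a subtree of $\calW$
of diameter at most $2s-1$. This subtree is covered by two balls of radius $s-1$.
Sending each walk to its end is nonexpansive, so the $w_i$ lie in two balls of radius $s-1$ in $G$.
Hence there are at most $2K$ of them, and Corollary~\ref{c:cr} applies.
\qed\end{proof}

\subsection{An algorithm for undirected graphs}

Let $G$ be undirected and let $F=G[V_C]$ be a forest. We obtain $F^*$ from $F$ by subdividing
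every edge once. We obtain $R$ from $G[V_R]$ by subdividing every edge once and attaching to $u$
a pendant vertex $m_{uw}$ for each door $(u,w)$. For a component $K$ of $G[V_R]$, let $R_K$ be
the corresponding component of $R$.

A map $\sigma\colon V(F^*)\to V(R_K)$ is nonexpansive if and only if it sends adjacent vertices
to equal or adjacent vertices. We say that $\sigma$ \emph{marks} $w\in V_C$ if
$\sigma(w)=m_{uw}$ for some $u$.

\begin{lemma}\label{l:dual}
The maximum order of a threat that starts in $K$ equals the maximum number of vertices marked
by a nonexpansive map $V(F^*)\to V(R_K)$.
\end{lemma}

\begin{proof}
Let $r$ be any vertex of $K$, and define requests as in the proof of Theorem~\ref{t:main}.
Form a tree $\calW^*$ from $\calW$ by subdividing every edge once and attaching to $W$
a pendant vertex for each request $(W,w)$. The pendant vertices of two different requests
$(W,w)$ and $(W',w')$ are at distance $2\delta(W,W')+2$. Since $d_{F^*}=2d_F$ on $V_C$,
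the two requests conflict if and only if this distance is at most $d_{F^*}(w,w')$.

There is a natural projection $\pi\colon\calW^*\to R_K$. It maps edges to edges and is onto.
Moreover, for every vertex $z$, each neighbour of $\pi(z)$ is the image of a neighbour of $z$.

Given a threat starting at $r$, send each $w_i$ to the pendant vertex of $(W_i,w_i)$.
By the first paragraph this map is nonexpansive. We extend it by Lemma~\ref{l:extend}, on each component
of $F^*$ separately and into a finite subtree of $\calW^*$. Composing with $\pi$ gives a nonexpansive map
that marks every $w_i$.

Conversely, let $\sigma$ be nonexpansive. Root each component of $F^*$, choose a preimage
under $\pi$ for the image of the root, and continue edge by edge. This lifts $\sigma$
to a nonexpansive map into $\calW^*$. Each marked vertex $w$ is sent to the pendant vertex of
a request $(W,w)$. By the first paragraph these requests conflict pairwise, so they form a threat.
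\qed\end{proof}

\begin{proof}[of Theorem~\ref{t:algo}]
Root each component of $F^*$. For $v\in V(F^*)$ and $b\in V(R)$, let $M(v,b)$ be the largest
number of vertices marked by a nonexpansive map from the subtree below $v$ to $R$
that sends $v$ to $b$. Then
\[
M(v,b)=\chi(v,b)+\sum_{v'\text{ child of }v}\ \max_{b'\in N_R[b]}M(v',b'),
\]
where $\chi(v,b)=1$ if $v\in V_C$ and $b=m_{uv}$ for some $u$, and $\chi(v,b)=0$ otherwise.
Each vertex of $F^*$ takes time $O(n+m)$. By Theorem~\ref{t:main} and Lemma~\ref{l:dual},
\[
g(G,V_C)=\max_K\ \sum_{v\text{ root}}\ \max_{b\in V(R_K)}M(v,b).
\]
\qed\end{proof}

\section{The threshold for \E-completeness}

\subsection{An algorithm in \PSPACE}

\begin{lemma}\label{l:pspace}
If every strong component of $G[V_R]$ has at most two vertices, then the winner of $(G,V_C,c)$
can be determined in polynomial space.
\end{lemma}

\begin{proof}
We may assume $c\le|V_C|$. Let $v$ lie in the strong component $K$ of $G[V_R]$, and let $C$ be
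a placement of the cops. Call $(v,C)$ \emph{safe} if the cops win from this position with Robber
to move. Call it \emph{sealed} if $C$ occupies the head of every door leaving $v$, and for every
arc $(v,u)$ with $u\in V_R\setminus K$ the cops have a move from $C$ to some $C'$
for which $(u,C')$ is safe.

If $K=\{v\}$, then $(v,C)$ is safe if and only if it is sealed. Let $K=\{v,v'\}$.
Then $(v,C)$ is safe if and only if there is an infinite sequence $C=C_0,C_1,\dots$ of placements,
each one move from the previous one, such that $(v,C_0),(v',C_1),(v,C_2),\dots$ are all sealed.
Indeed, the cops can follow such a sequence until Robber leaves $K$. Conversely, a winning strategy
produces such a sequence when Robber alternates between $v$ and $v'$.

There are at most $2|V_C|^c$ positions with Robber in $K$. So an infinite sequence exists if and only
if there is one with more terms than that. The halving method of Savitch~\cite{Sav} decides this
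in polynomial space, given a subroutine that recognises sealed positions.
That subroutine only asks about the safety of positions in later strong components.
The recursion has depth at most $|V_R|$, so the total space is polynomial.
Finally, the cops win if and only if for every $v\in V_R$ some $(v,C)$ is safe.
\qed\end{proof}

\subsection{Reduction from a formula game}

We reduce from the following game between an attacker and a defender.
An instance consists of a string $z_0\in\{0,1\}^m$ and two 3-CNF formulas
$\Phi_0(z,z')$ and $\Phi_1(z,z')$ in $2m$ variables. The play starts in position $z_0$.
In position $z$ the attacker names $b\in\{0,1\}$, and the defender must name a new position $z'$
for which $\Phi_b(z,z')$ is true. The attacker wins if at some point the defender cannot do so.

\begin{lemma}\label{l:formula}
It is \EXPTIME-hard to decide whether the attacker wins the formula game.
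\end{lemma}

\begin{proof}
By the theorem of Chandra, Kozen and Stockmeyer~\cite{CKS}, every language in \EXPTIME\
is accepted by an alternating machine in polynomial space. We may assume that existential and universal
steps alternate, starting with an existential one, that each step has two choices, and that halting
configurations are their own successors.

A position consists of a configuration and auxiliary bits. A circuit of polynomial size checks that
the configuration in $z'$ is not accepting, and that it arises from the one in $z$ by the existential
choice $b$ followed by some universal choice. The formula $\Phi_b$ says that the auxiliary bits of $z'$
contain the correct gate values of this circuit and that its output is true.
The attacker wins exactly if the machine accepts.
\qed\end{proof}

Robber will play the attacker. He does so in the \emph{Core}, which has the vertices $s,o,p_0,p_1$
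and the arcs $(s,o)$, $(o,p_b)$ and $(p_b,o)$ for $b\in\{0,1\}$.

\subsection{The Dials}

The Variable Cell of~\cite{SV} is a directed $4$-cycle. We replace it by two triangles.

\gadget{Dial}
A Dial is a directed triangle $0\to1\to2\to0$ in $V_C$. For each $j\in\{1,\dots,m\}$
there are two Dials, called the $j$-th \emph{pair}.

\smallskip
With one cop on each Dial, the \emph{state} of a pair is an element of $\{0,1,2\}^2$.
The \emph{rest states} $(0,1)$ and $(1,0)$ represent the bits $0$ and $1$, respectively.
The four \emph{codes} represent an old bit together with a new bit:
\[
\begin{array}{c|cccc}
\text{old bit, new bit}\ &\ 0,0\ &\ 0,1\ &\ 1,0\ &\ 1,1\\\hline
\text{code}&(0,1)&(0,2)&(2,0)&(1,0)
\end{array}
\]

\begin{lemma}\label{l:dial}
In one turn of the cops, the following holds for every pair.
\begin{enumerate}
\item From a rest state, no other rest state can be reached.
\item From the rest state of a bit, the reachable codes are exactly the two with that old bit.
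\item From a code, the only reachable rest state is that of its new bit.
\end{enumerate}
\end{lemma}

\begin{proof}
From the states $(0,1)$, $(1,0)$, $(0,2)$ and $(2,0)$ the cops can reach, respectively, the sets
$\{0,1\}\times\{1,2\}$, \ $\{1,2\}\times\{0,1\}$, \ $\{0,1\}\times\{2,0\}$ and $\{2,0\}\times\{0,1\}$.
Compare these with the table.
\qed\end{proof}

\subsection{The Tests}

A \emph{test} $\tau$ belongs to one vertex of the Core and has a nonempty set $D_\tau$ of Dial vertices.
Its purpose is to force a cop to stand in $D_\tau$ while Robber is on that vertex, like the Blocker
of~\cite{SV}. Suppose that a vertex has been chosen on each of several Dials. To \emph{forbid} this
choice means to add the test whose set consists of all the other vertices of these Dials.
We use the following tests.
\begin{itemize}
\item At $s$, there is one test for each Dial. Its set is the single vertex of this Dial that is
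occupied when the rest states represent $z_0$.
\item At $o$, we forbid every state of every pair that is not a rest state.
\item At $p_b$, we forbid every state of every pair that is not a code. In addition, for each clause
of $\Phi_b$ consider the at most three pairs whose old or new bits occur in it.
We forbid every choice of codes for these pairs that falsifies the clause.
\end{itemize}

To keep the degrees small, Robber will announce a test one bit at a time, and the cops will copy him.
Let $T$ be a complete binary out-tree of height $h$ in which each test is assigned its own leaf.
Choose $h$ and $h'$ minimal such that this is possible and $2^{h'}\ge6m$. Put $\ell=h+h'+2$.

\gadget{Selector}
For each Dial vertex $a$, the cop-region contains a copy $T_a$ of $T$ and an arc from $a$ to its root.
For each Core vertex $v$, the robber-region contains a copy of the subtree of $T$ that leads to the
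tests of $v$, and an arc from $v$ to its root.

\gadget{Funnel}
For each test $\tau$, the cop-region contains an in-tree with root $w_\tau$ and in-degrees at most two.
It has one leaf for each $a\in D_\tau$, and all these leaves have depth $h'$. An arc leads from the leaf
$\tau$ of $T_a$ to the Funnel leaf of $a$. In the robber-region, a directed path with $h'+1$ arcs leads
from the Selector leaf $\tau$ to a new vertex $u_\tau$, and $(u_\tau,w_\tau)$ is a door.

\subsection{Putting the gadgets together}

The graph $G$ consists of the Core, the Dials, the Selectors and the Funnels with their paths and doors.
The number of cops is $c=2m$. The construction takes polynomial time, and it has the following properties.
\begin{enumerate}
\item The strong components are $\{o,p_0,p_1\}$, the Dials, and single vertices.
\item All in-degrees and out-degrees are at most three.
\item Every vertex of $V_R$ is reachable from $s$.
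\item If $\tau$ belongs to $v$, then the distance from $v$ to $u_\tau$ is $\ell$.
The distance from a Dial vertex $a$ to $w_\tau$ is $\ell$ if $a\in D_\tau$, and is larger otherwise.
\end{enumerate}

\subsection{Proof of correctness}

\begin{lemma}\label{l:defender}
If the defender wins the formula game, then the cops win $(G,V_C,c)$.
\end{lemma}

\begin{proof}
Suppose first that Robber starts at $s$. The cops take the rest states of $z_0$ and keep them when
he moves to $o$. Whenever he moves from $o$ to $p_b$, the cops represent a position $z$.
They take the defender's winning answer $z'$ to $b$ and move to the codes of $(z,z')$.
When he returns to $o$, they move to the rest states of $z'$. These moves are possible by
Lemma~\ref{l:dial}. After each of them, every test at Robber's vertex has a cop in its set.

If Robber enters a Selector, each cop enters the Selector of his own vertex and copies Robber's
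choices. When Robber reaches the leaf $\tau$, a cop who came from $D_\tau$ continues through the Funnel.
He arrives at $w_\tau$ in reply to Robber's arrival at $u_\tau$, and he stays there.

If Robber starts at another vertex, the cops imagine that he has walked there from $s$.
They take the positions that the strategy above would have given them, and they continue to follow it.
\qed\end{proof}

\begin{lemma}\label{l:attacker}
If the attacker wins the formula game, then Robber wins $(G,V_C,c)$.
\end{lemma}

\begin{proof}
Robber starts at $s$. We assign to each cop a Dial vertex, his \emph{base}.
A cop on a Dial has his own vertex as his base, and a cop who leaves the Dials keeps his last base.
A cop who is initially placed in $T_a$ has base $a$, and one who is initially placed in the Funnel of $\tau$
has any fixed vertex of $D_\tau$ as his base. In each turn a base stays where it is or follows one arc of
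its Dial.

A cop who can reach $w_\tau$ within $\ell$ moves has his base in $D_\tau$. For a cop on a Dial this is
property~4. A cop outside the Dials cannot return to them, and he can only reach the Funnels of tests
whose sets contain his base. So if Robber is to move from a Core vertex and one of its tests $\tau$ has
no base in $D_\tau$, he walks to $u_\tau$ in $\ell$ moves and then enters $w_\tau$.

Assume that this never happens. The $2m$ tests at $s$ show that there is exactly one base on each Dial,
and that the bases represent $z_0$. Robber moves to $o$. By the tests at $o$ and Lemma~\ref{l:dial},
the bases still represent $z_0$ after the cops' reply.

Now suppose that Robber is at $o$ and the bases represent $z$. He moves to $p_b$, where $b$ is the
attacker's winning move. By the tests at $p_b$ and Lemma~\ref{l:dial}, after the reply the bases form the
codes of some $(z,z')$ that satisfies $\Phi_b$. He returns to $o$, and after the next reply the bases
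represent $z'$. In this way the cops supply legal answers to the attacker's winning strategy forever,
which is impossible.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{t:threshold}]
The first part is Lemma~\ref{l:pspace}. For the second part, \Guard\ belongs to \E\ by~\cite{SV}.
Lemmas~\ref{l:formula}, \ref{l:defender} and~\ref{l:attacker} show that it is \EXPTIME-hard on
graphs with properties~1 and~2.
\qed\end{proof}

\section*{Further questions}

Is the cop number of a connected graph sublinear in its treewidth, or at least in its
treedepth~\cite{Bose}? It would suffice to guard any $t$ given vertices with $o(t)$ cops.
Corollary~\ref{c:cr} does this whenever the vertices can be covered by subtrees that admit only small
families of conflicting walks. In general we expect that cops on different trees have to share
the same vertices between them, and we have no min-max theorem for that situation.

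Theorem~\ref{t:main} allows a directed robber-region, but Lemma~\ref{l:dual} uses the fact that
Robber can traverse each edge in both directions. Can the maximum order of a threat be computed in
polynomial time in the directed case as well? Finally, the proof of Theorem~\ref{t:perfect} shows that
the graphs obtained by comparing two tree metrics are weakly chordal. It would be interesting to know
which weakly chordal graphs arise in this way.

\end{document}
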